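\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Inf}{\operatorname{Inf}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The reverse Bernstein inequality at the top of the spectrum]
{On the reverse Bernstein inequality at the top of the spectrum of the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendel and Naor pointed out that their construction of super-expanders would simplify if functions on $\{-1,1\}^n$ with no frequency below $n/10$ obeyed $\|\Delta f\|_p\geq cn\|f\|_p$. We disprove this inequality for every $1<p<2$ in the scalar case, and for every $p$ in the case of uniformly convex targets. It fails by a power of $n$, even for functions with no frequency below $n-n^{1-c}$.

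The earlier counterexamples to the reverse Bernstein inequality either concern $p=1$ and frequencies below $n/2$, or give no bound on the dimension. Ours come from a factorization of parity into two Boolean functions that are both close in $L^p$ to polynomials of low degree. We also prove that, for each $1<p<\infty$, the dimension-free heat smoothing problem is equivalent to its special case of frequency $n/10$.
\end{abstract}

\maketitle

A function $f$ on the Hamming cube $Q_n:=\{-1,1\}^n$ and its Laplacian have the Walsh expansions
$$
f=\sum_{S\subset[n]}\widehat f(S)W_S,\qquad
\Delta f=\sum_{S\subset[n]}|S|\,\widehat f(S)W_S\quad\hbox{with }\ W_S(x):=\prod_{i\in S}x_i.
$$
The \emph{tail space} $\cT_k$ consists of the functions such that $\widehat f(S)=0$ for $|S|<k$. In their work on super-expanders \cite[Remarks 5.5 and 5.12]{MN}, M. Mendel and A. Naor asked whether, for $1<p<\infty$, all $f\in\cT_k$ satisfy the \emph{reverse Bernstein inequality}
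\begin{equation}\label{eq:RB}
\|\Delta f\|_p\geq c_p\,k\,\|f\|_p
\end{equation}
and the stronger \emph{heat smoothing inequality}
\begin{equation}\label{eq:HS}
\|e^{-t\Delta}f\|_p\leq e^{-c_pkt}\|f\|_p\quad\hbox{for all }\ t\geq0,
\end{equation}
with $c_p>0$ independent of $k$ and $n$. They raised the same questions for functions with values in a $K$-convex Banach space.

For their geometric application, only frequencies comparable to the dimension matter. As observed in \cite[Remark 7.5]{MN} (see also the discussion in \cite[Section 1.3]{IVX}), the construction would simplify if one had, for vector-valued functions on $Q_n$,
\begin{equation}\label{eq:linear}
\|\Delta f\|_p\geq c\,n\,\|f\|_p\quad\hbox{for all }\ f\in\cT_{n/10}.
\end{equation}

Let us recall the positive results. An argument of P.-A. Meyer \cite{Meyer}, adapted to the cube in \cite{MN}, gives \eqref{eq:RB} for $p\geq2$ with $\sqrt k$ in place of $k$. S. Heilman, E. Mossel and K. Oleszkiewicz proved \eqref{eq:HS} in \cite{HMO} for $k=1$, and for all $k$ when $f$ takes values in $\{-1,0,1\}$. From the work of A. Eskenazis and P. Ivanisvili \cite{EI}, which uses \cite{IN} for $p$ close to $2$, one knows that \eqref{eq:RB} holds with $k^{\beta_p}$ in place of $k$, where
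$$
\beta_p:=\frac2\pi\arcsin\frac{2\sqrt{p-1}}p\cdotp
$$
For $p>2$, B. Cortooms has very recently obtained \eqref{eq:HS} up to a factor $\log^2k$ (see \cite{Cor}, as reported in \cite{HI}).

There are two kinds of negative results. At the endpoint $p=1$, P. Ivanisvili, R. Vershynin and X. Xie \cite{IVX} found, for each $\theta<1/2$, nonzero functions in $\cT_{\theta n}$ with $\|\Delta f\|_1\leq C_\theta\|f\|_1$. Their proof counts sign patterns, and they show that an argument based on dimension alone cannot go beyond $n/2$. For $1<p<2$, S. Heilman and P. Ivanisvili have just disproved \eqref{eq:RB} in \cite{HI}. They iterate a constant gain in Gauss space, then pass to the cube by the central limit theorem, letting $n$ go to infinity while $k$ stays fixed. This gives no rate in $k$ and no bound on $n$, and so leaves \eqref{eq:linear} undecided.

Here we show that \eqref{eq:linear} is false, and that it remains false when $n/10$ is raised to $n-n^{1-c}$.

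Let us describe the difficulty. We look for a Boolean function of total influence $an$ that is close in $L^p$ to $\cT_{(1-b)n}$, with $a$ and $b$ both very small. Composing two such functions multiplies the values of $a$, but roughly adds the values of $b$. Hence repeated composition drives the spectrum down to a vanishing fraction of the dimension. To push it back up, we write the parity of a fixed number of bits as a product $\alpha\beta$ of two Boolean functions, each close in $L^p$ to a polynomial of low degree. This is impossible for $p=2$, but it turns out to be possible for all $p<2$. Placing one copy of $(\alpha,\beta)$ on each edge of a bipartite expander then gives an operation that halves $b$, preserves $a$, and multiplies the dimension by a constant.

The results are stated in Section \ref{s:results}, and the facts on Boolean functions and graphs that we need are gathered in Section \ref{s:tools}. Parity is factorized in Section \ref{s:factor}. Sections \ref{s:main} and \ref{s:reduction} contain the proofs of the two theorems. Two elementary inequalities are checked in the appendix.

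\medbreak
\noindent\emph{Notation.}
Cubes carry the uniform probability measure, and functions are real-valued unless otherwise specified. A \emph{Boolean} function takes values in $\{-1,1\}$. We write $\cP_d$ for the space of functions of degree at most $d$. The indices in $\cP_d$ and $\cT_k$ may be any real numbers. On every cube, $\chi$ denotes the \emph{parity}, that is, the product of all the coordinates. Finally, $\|f\|_\A:=\sum_S|\widehat f(S)|$.

\section{Main results}\label{s:results}

The influence $\Inf_i(g)$ of a Boolean function $g$ is the probability that flipping the $i$-th coordinate changes the value of $g$. The total influence is $I(g):=\sum_i\Inf_i(g)$.

\begin{thm}\label{th:main}
Let $1\leq p<2$. There exists $c>0$ such that, for all large enough $n$, one can find a Boolean function $g$ and a function $f$ on $Q_n$ with
$$
I(g)\leq n^{1-c},\qquad f\in\cT_{n-n^{1-c}}\quad\hbox{and}\quad \|f-g\|_p\leq e^{-\sqrt n}.
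$$
\end{thm}

\begin{cor}\label{c:main}
Let $1\leq p<2$. There exists $c>0$ such that the following holds on $Q_n$ for all large enough $n$.
\begin{enumerate}
\item[(i)] Some nonzero $f\in\cT_{n-n^{1-c}}$ satisfies $\|\Delta f\|_p\leq n^{1-c}\|f\|_p$.
\item[(ii)] Some nonzero $\ell^p$-valued $F\in\cT_{n-n^{1-c}}$ satisfies
$$
\|\Delta F\|_{L^q(\ell^p)}\leq n^{1-c}\|F\|_{L^q(\ell^p)}\quad\hbox{for all }\ q\in[1,\infty].
$$
\item[(iii)] Some nonzero $P\in\cP_{n^{1-c}}$ satisfies $\|\Delta P\|_p\geq(n-n^{1-c})\|P\|_p$.
\item[(iv)] Some Boolean $g$ with $I(g)\leq n^{1-c}$ satisfies $|\E(gG)|\leq e^{-\sqrt n}\|G\|_{p'}$ for every $G$ of degree less than $n-n^{1-c}$, where $1/p+1/p'=1$.
\end{enumerate}
\end{cor}

Let us comment on these statements.
\begin{itemize}
\item Item (i) disproves \eqref{eq:linear} for scalar functions and $1<p<2$. For such $p$ the space $\ell^p$ is uniformly convex, hence $K$-convex. So item (ii) shows that no choice of the integrability exponent saves the vector-valued inequality. This has no bearing on the existence of super-expanders, which is proved in \cite{MN} without \eqref{eq:linear}.
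\item For $1<p<2$, item (i) is optimal up to the value of $c$. First, the bound $\|\Delta f\|_p\geq c_pk^{\beta_p}\|f\|_p$ forces $c\leq1-\beta_p$. Second, \cite[Theorem 14]{EI} states that $\|\Delta P\|_p\leq10\,d^{2-\beta_p}\|P\|_p$ on $\cP_d$. Applied to $P=\chi f$, this gives $\|\Delta f\|_p\geq\frac n2\|f\|_p$ on $\cT_{n-d}$ whenever $20\,d^{2-\beta_p}\leq n$.
\item The operator norm of $\Delta$ on $L^p(Q_n)$ is $n$. By item (iii), it is almost attained in degree $n^{1-c}$.
\item We make no attempt to optimize $c$.
\end{itemize}

Our second result holds on both sides of $p=2$. For $0<k\leq n$, let $\lambda_p(n,k)$ be the largest $\lambda$ such that
$$
\|e^{-t\Delta}f\|_p\leq e^{-\lambda t}\|f\|_p\quad\hbox{for all }\ t\geq0\ \hbox{ and all }\ f\in\cT_k\ \hbox{ on }\ Q_n,
$$
and let $\lambda_p(k):=\inf_{n\geq k}\lambda_p(n,k)$ be the best dimension-free rate.

\begin{thm}\label{th:reduction}
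Let $1<p<\infty$ and $0<\theta<1/2$. There exists $C=C(p,\theta)$ such that
$$
\lambda_p(\theta n)\leq\lambda_p(n,\theta n)\leq C\lambda_p(\theta n)\quad\hbox{for all }\ n\geq1.
$$
\end{thm}

We do not decide whether \eqref{eq:HS} holds for $p>2$. Theorem \ref{th:reduction} shows that this remaining question is equivalent to its special case $k=n/10$.

\section{Tools}\label{s:tools}

We refer to \cite{OD} for the basic theory. If $x^i$ is the point $x$ with its $i$-th coordinate flipped, then $\Delta f(x)=\frac12\sum_i(f(x)-f(x^i))$. In particular, $\|\Delta f\|_p\leq n\|f\|_p$. For Boolean $g$, the number $|\Delta g(x)|$ counts the indices $i$ with $g(x^i)\neq g(x)$, and
\begin{equation}\label{eq:influence}
I(g)=\E|\Delta g|=\sum_S|S|\,\widehat g(S)^2.
\end{equation}
We mostly use the normalized influence $\iota(g):=I(g)/n$.

Multiplication by $\chi$ replaces each frequency $S$ by its complement. It preserves $\|\cdot\|_p$ and $\|\cdot\|_\A$, and
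\begin{equation}\label{eq:parity}
\chi\,\cT_{n-d}=\cP_d,\qquad\Delta(\chi f)=\chi\,(nf-\Delta f),\qquad\iota(\chi g)=1-\iota(g).
\end{equation}
When functions of disjoint sets of variables are multiplied, their $L^p$ norms and their $\A$ norms multiply, while their degrees and their tail orders add. Note also that $\|f\|_\A\leq2^n\|f\|_p$ on $Q_n$.

For $f$ on $Q_n$ and $f'$ on $Q_{n'}$, we define the \emph{composition} $f\circ f'$ on $(Q_{n'})^n=Q_{nn'}$ by
$$
(f\circ f')(z_1,\dots,z_n):=\sum_{S\subset[n]}\widehat f(S)\prod_{i\in S}f'(z_i).
$$
If $f'$ is Boolean, this is just $f(f'(z_1),\dots,f'(z_n))$. For nonnegative indices, composition maps $\cT_k\times\cT_{k'}$ to $\cT_{kk'}$, and $\cP_d\times\cP_{d'}$ to $\cP_{dd'}$.

\begin{lem}\label{l:comp}
Let $f,g$ be functions on $Q_n$ and $f',g'$ be functions on $Q_{n'}$. Assume that $g$ and $g'$ are Boolean and that $\E g'=0$. Then
$$
\|f\circ g'\|_p=\|f\|_p,\qquad\iota(g\circ g')=\iota(g)\,\iota(g'),
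$$
and
$$
\|f\circ f'-g\circ g'\|_p\leq\|f-g\|_p+\|f\|_\A\bigl((1+\|f'-g'\|_p)^n-1\bigr).
$$
\end{lem}
\begin{proof}
The point $x:=(g'(z_i))_{i\leq n}$ is uniform on $Q_n$, which gives the first equality. Flipping a given coordinate of $z_i$ changes $g\circ g'$ if and only if it changes $g'(z_i)$ and $g(x^i)\neq g(x)$. The first event depends only on $z_i$, and the second only on the other blocks. This gives the second equality. Finally, writing $f'=g'+(f'-g')$ and expanding, we get
$$
\Bigl\|\prod_{i\in S}f'(z_i)-\prod_{i\in S}g'(z_i)\Bigr\|_p\leq(1+\|f'-g'\|_p)^{|S|}-1.
$$
Summing over $S$ bounds $f\circ f'-f\circ g'$, and $(f-g)\circ g'$ has norm $\|f-g\|_p$.
\end{proof}

The last bound is of no use when $f'$ is fixed and $n$ is large. In that case we approximate each monomial with an exponentially small error, then sum by means of the $\A$ norm. A. Sherstov used a strategy of this kind in \cite{Sh} for the uniform norm. We rely on the following lemma.

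\begin{lem}\label{l:trunc}
Let $u_1,\dots,u_\ell$ be Boolean functions of disjoint blocks of $L$ variables. Let $v_j$ be a function of the $j$-th block with $\|u_j-v_j\|_p\leq\eta\leq1$. For $m\geq0$, set
$$
V:=\sum_{R\subset[\ell],\ |R|\leq m}\ \prod_{j\in R}(u_j-v_j)\prod_{j\notin R}v_j.
$$
Then $\|u_1\cdots u_\ell-V\|_p\leq3^\ell\eta^m$ and $\|V\|_\A\leq2^{(L+2)\ell}$.
\end{lem}
\begin{proof}
The sum over all $R\subset[\ell]$ equals $u_1\cdots u_\ell$. Since $\|v_j\|_p\leq2$, a term with $|R|>m$ has $L^p$ norm at most $\eta^m2^{\ell-|R|}$, and $\sum_R2^{\ell-|R|}=3^\ell$. The second bound follows from $\|u_j-v_j\|_\A+\|v_j\|_\A\leq3\cdot2^L$.
\end{proof}

We also need bipartite expanders. A. Marcus, D. Spielman and N. Srivastava proved in \cite{MSS} that, for all $n\geq1$ and $D\geq3$, there is a $D$-regular bipartite multigraph with $n$ vertices on each side whose nontrivial eigenvalues are at most $2\sqrt{D-1}$ in absolute value. In other words, its $n\times n$ biadjacency matrix is within $2\sqrt{D-1}$, in operator norm, of the matrix with all entries equal to $D/n$. Testing on indicator vectors gives the usual mixing inequality:

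\begin{prop}\label{p:graph}
For all $n\geq1$ and $D\geq3$, there is a $D$-regular bipartite multigraph with $n$ vertices on each side in which any set $S$ of left vertices and any set $T$ of right vertices are joined by at most
$$
\frac Dn\,|S||T|+2\sqrt{D|S||T|}
$$
edges.
\end{prop}

Finally, let $\Pi_k$ be the orthogonal projection on the frequencies $|S|<k$. The inequality of A. Bonami \cite{Bon} states that $\|P\|_r\leq(r-1)^{k/2}\|P\|_2$ for $r\geq2$ and $P\in\cP_k$. Together with duality, it implies for real or complex $f$ that
\begin{equation}\label{eq:bonami}
\|\Pi_kf\|_r\leq(r^*-1)^{k/2}\|f\|_r\quad\hbox{for }\ 1<r<\infty,\ \hbox{ with }\ r^*:=\max\Bigl(r,\frac r{r-1}\Bigr).
\end{equation}

\section{A factorization of parity}\label{s:factor}

In this section and the next one, $p\in[1,2)$ is fixed. Our goal here is the following statement.

\begin{prop}\label{p:factor}
For every $\eta\in(0,1)$, there exist $L\geq2$, Boolean functions $\alpha,\beta$ on $Q_L$ and functions $\alpha',\beta'\in\cP_{L/16}$ such that
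$$
\alpha\beta=\chi,\quad\E\alpha=\E\beta=0,\quad\iota(\alpha)\leq\tfrac1{16},\quad
\|\alpha-\alpha'\|_p\leq\eta,\quad\|\beta-\beta'\|_p\leq\eta.
$$
\end{prop}

The size of $L$ plays no role, so we may argue in a qualitative way.

\begin{defi}\label{d:attain}
A point $(s,t)\in[0,1]^2$ is \emph{attainable} if, for every tolerance $\eps>0$, there exist $n\geq1$, a Boolean function $g$ and a function $f$ on $Q_n$ such that
$$
\iota(g)\leq s+\eps,\qquad f\in\cT_{(t-\eps)n}\quad\hbox{and}\quad\|f-g\|_p\leq\eps.
$$
\end{defi}

The set of attainable points is closed. Moreover, one may always require in this definition that
\begin{equation}\label{eq:balanced}
\E g=\E(\chi g)=0.
\end{equation}
Indeed, let $(g,f)$ have tolerance $\eps'$, and consider on $Q_2\times(Q_n)^M$ the functions
$$
G(y,z):=y_1\prod_{j=1}^Mg(z_j)\quad\hbox{and}\quad F(y,z):=y_1\prod_{j=1}^Mf(z_j).
$$
Then $G$ is odd in $y_1$ and $\chi G$ is odd in $y_2$. We also have $\iota(G)\leq\iota(g)+1/M$, $F\in\cT_{(t-\eps'-2/M)(Mn+2)}$ and $\|F-G\|_p\leq(1+\eps')^M-1$. It suffices to take $M$ large, then $\eps'$ small.

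We first find one attainable point above the diagonal. This is the only place where the strict inequality $p<2$ is needed. As in \cite{EI}, we obtain a spectral multiplier by averaging the heat semigroup over complex times.

\begin{lem}\label{l:seed}
Let $\sigma:=3(2-p)/512$. Then $(\frac12,\frac12+\frac\sigma3)$ is attainable.
\end{lem}
\begin{proof}
For $w\in\C$, define on $Q_3$
$$
v_w(x):=\tfrac12(x_1+x_2+x_3)-\tfrac w2\,x_1x_2x_3.
$$
The function $v_1$ is the majority of three bits, and $\iota(v_1)=1/2$.

Let $|w|=\rho<1$. The random variable $Y:=|v_w|^2$ equals $|3-w|^2/4$ with probability $1/4$, and $|1+w|^2/4$ with probability $3/4$. Hence $0<Y\leq4$ and
$$
\mu:=\E Y=\frac{3+\rho^2}4\leq1,\qquad\operatorname{Var}Y=\frac34(1-\Re w)^2.
$$
On $(0,4]$, the second derivative of $y\mapsto y^{p/2}$ is at most $-p(2-p)/64$. Taylor's formula at $\mu$ thus gives
$$
\E Y^{p/2}\leq\mu^{p/2}-p\sigma(1-\Re w)^2\leq\mu^{p/2}e^{-p\sigma(1-\Re w)^2}.
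$$
Now set
$$
q(w):=1+\frac{\rho^2}2-\frac{2\rho^2}w+\frac{\rho^4}{2w^2}\cdotp
$$
On the circle $|w|=\rho$ we have $\rho^2/w=\overline w$, so that $\Re q(w)=(1-\Re w)^2$. Therefore
\begin{equation}\label{eq:circle}
\bigl\|e^{\sigma q(w)}v_w\bigr\|_p\leq\mu^{1/2}\quad\hbox{for }\ |w|=\rho.
\end{equation}

For $M\geq1$, expand on $(Q_3)^M$
$$
G_w:=\prod_{j=1}^Mv_w(z_j)=\sum_{l=0}^Mw^lg_l,
$$
where $g_l$ only has frequencies of size $M+2l$. The function $g:=G_1$ is Boolean and $\iota(g)=1/2$. Let $\kappa:=\frac14+\frac\sigma2$ and $k:=\lfloor\kappa M\rfloor$, and define
$$
r:=\frac1{2\pi i}\oint_{|w|=\rho}\frac{e^{M\sigma(q(w)-q(1))}}{w^k(1-w)}\,G_w\,dw=\sum_{l=0}^Mc_l\,g_l.
$$
The coefficients $c_l$ are real, by symmetry under complex conjugation. If $l<k$, the integrand defining $c_l$ is $O(|w|^{-2})$ at infinity. Its only singularity outside the circle is a simple pole at $w=1$, with residue $-1$. Hence $c_l=1$ for $l<k$, which means that
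$$
f:=g-r\in\cT_{M+2k}.
$$
On the other hand, \eqref{eq:circle} yields
$$
\|r\|_p\leq\frac1{1-\rho}\Bigl(\rho^{-\kappa}\mu^{1/2}e^{-\sigma q(1)}\Bigr)^M.
$$
Take $\rho=e^{-h}$. As $h$ goes to $0$, we have $\frac12\log\mu=-h/4+O(h^2)$ and
$$
q(1)=(1-\rho^2)(1-\rho^2/2)=h+O(h^2).
$$
So the logarithm of the quantity in parentheses is $-\sigma h/2+O(h^2)$. Fix $h>0$ for which it is negative, and let $M$ go to infinity. Then $\|f-g\|_p$ tends to $0$, while $(M+2k)/(3M)$ tends to $\frac12+\frac\sigma3$.
\end{proof}

To widen this gap we use the amplification scheme of E. Moore and C. Shannon \cite{MS}, in the form made familiar by L. Valiant \cite{Val}.

\begin{lem}\label{l:amplify}
If $(s,t)$ and $(s',t')$ are attainable, then so are
$$
(ss',tt')\quad\hbox{and}\quad\bigl(1-(1-s)(1-s'),\,1-(1-t)(1-t')\bigr).
$$
\end{lem}
\begin{proof}
Choose $(g,f)$ on $Q_n$ for $(s,t)$, with tolerance $\eps$. Then choose $(g',f')$ on $Q_{n'}$ for $(s',t')$, satisfying \eqref{eq:balanced}, with a tolerance $\eps'\leq\eps$ so small that $\|f\|_\A((1+\eps')^n-1)\leq\eps$.

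By Lemma \ref{l:comp}, we have $\iota(g\circ g')\leq(s+\eps)(s'+\eps)$ and $\|f\circ f'-g\circ g'\|_p\leq2\eps$. The tail order of $f\circ f'$ is at least $(t-\eps)_+(t'-\eps)_+nn'$. This proves the first claim.

For the second one, put $u:=(\chi g)\circ(\chi g')$ and $P:=(\chi f)\circ(\chi f')$. By Lemma \ref{l:comp} and \eqref{eq:parity},
$$
\iota(u)=(1-\iota(g))(1-\iota(g')),\qquad\|P-u\|_p\leq2\eps,
$$
and $P$ has degree at most $(1-t+\eps)(1-t'+\eps)nn'$. Using \eqref{eq:parity} once more, we see that the couples $(\chi u,\chi P)$ do the job as $\eps$ goes to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:factor}]
Let $(s,t)$ be the point given by Lemma \ref{l:seed}, and fix $\tau\in(s,t)$. For $j\geq1$, let $N_j:=\lceil\tau^{-j}\rceil$. By Lemma \ref{l:amplify}, the point
$$
\bigl(1-(1-s^j)^{N_j},\,1-(1-t^j)^{N_j}\bigr)
$$
is attainable. Since $N_js^j\to0$ and $N_jt^j\to\infty$, it converges to $(0,1)$, which is thus attainable too.

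Let $(\alpha,f)$ be a corresponding couple on some $Q_L$, with tolerance $\eta^2/16$ and satisfying \eqref{eq:balanced}. The latter condition forces $L\geq2$. Set $\beta:=\chi\alpha$ and $\beta':=\chi f$. Then $\beta'\in\cP_{L/16}$ and $\|\beta-\beta'\|_p\leq\eta$. Let $\alpha'$ be the orthogonal projection of $\alpha$ on $\cP_{L/16}$. By \eqref{eq:influence},
$$
\|\alpha-\alpha'\|_p^2\leq\|\alpha-\alpha'\|_2^2\leq16\,\iota(\alpha)\leq\eta^2,
$$
and the proof is complete.
\end{proof}

\section{Proof of the counterexample}\label{s:main}

We fix once and for all
$$
\eta:=2^{-80},\qquad D:=1024,
$$
and the objects $L,\alpha,\beta,\alpha',\beta'$ that Proposition \ref{p:factor} provides for this $\eta$. The construction alternates two operations, each of which multiplies the dimension by a constant. The first one improves a parameter, and the second one repairs the damage by means of an expander. This pattern is familiar from I. Dinur's gap amplification \cite{Din} and from the iteration in \cite{MN}.

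\begin{defi}
An \emph{$(a,b,\delta)$-pair in dimension $n$} is a couple $(g,f)$ of functions on $Q_n$ such that $g$ is Boolean and
$$
\iota(g)\leq a,\qquad f\in\cT_{(1-b)n},\qquad\|f-g\|_p\leq\delta,\qquad\|f\|_\A\leq2^{16bn}.
$$
\end{defi}

The last condition is what allows us to keep the same $\alpha$ and $\beta$ when $b$ becomes small.

\subsection{Lowering the influence}

\begin{prop}\label{p:lower}
If there is an $(a,\frac18,\delta)$-pair in dimension $n$ with $\delta\leq\frac12$, then there is an $(\frac a{16},\frac14,\delta+2^{-n})$-pair in dimension $Ln$.
\end{prop}
\begin{proof}
Let $(g,f)$ be the given pair and set $\widetilde g:=g\circ\alpha$. By Lemma \ref{l:comp},
$$
\iota(\widetilde g)\leq a/16\quad\hbox{and}\quad\|f\circ\alpha-\widetilde g\|_p\leq\delta.
$$
The function $\chi\beta'$ belongs to $\cT_{15L/16}$ and lies within $\eta$ of $\alpha=\chi\beta$. For each $S\subset[n]$ with $|S|\geq7n/8$, apply Lemma \ref{l:trunc} to the product $\prod_{i\in S}\alpha(z_i)$, with the approximants $(\chi\beta')(z_i)$ and $m=n/16$. Call the result $V_S$. Each term of $V_S$ has at least $13n/16$ factors in $\cT_{15L/16}$. Since $\frac{13}{16}\cdot\frac{15}{16}\geq\frac34$, we get
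$$
\widetilde f:=\sum_{|S|\geq7n/8}\widehat f(S)V_S\in\cT_{3Ln/4}.
$$
Furthermore, as $\|f\|_\A\leq4^n$ and $\eta^{1/16}=1/32$,
$$
\|\widetilde f-f\circ\alpha\|_p\leq\|f\|_\A\,3^n\eta^{n/16}\leq(12/32)^n\leq2^{-n}.
$$
Thus $\|\widetilde f-\widetilde g\|_p\leq\delta+2^{-n}\leq1$. Finally, $\|\widetilde f\|_\A\leq2^{Ln}\|\widetilde f\|_p\leq2^{Ln+1}\leq2^{4Ln}$.
\end{proof}

\subsection{Raising the spectrum}

\begin{prop}\label{p:raise}
If there is an $(a,b,\delta)$-pair in dimension $n$ with $0<b\leq\frac14$ and $\delta\leq1$, then there is an $(a,\frac b2,3\delta+2^{-bn})$-pair in dimension $DLn$.
\end{prop}

Let $(g,f)$ be the given pair. Throughout the proof we write
$$
d:=bn,\qquad u:=\chi g\quad\hbox{and}\quad P:=\chi f\in\cP_d.
$$

\subsubsection*{Step 1. The new Boolean function}

Let $E$ be the edge set of the graph of Proposition \ref{p:graph}. Attach a block of variables $z_e\in Q_L$ to each edge, so that $z=(z_e)_{e\in E}$ ranges over $Q_{DLn}$. For a left vertex $i$ and a right vertex $j$, set
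$$
x_i:=\prod_{e\ni i}\alpha(z_e)\quad\hbox{and}\quad y_j:=\prod_{e\ni j}\beta(z_e).
$$
The functions $\alpha$, $\beta$ and $\alpha\beta=\chi$ have mean zero. Hence the $2Dn$ signs $\alpha(z_e)$ and $\beta(z_e)$ are independent and uniform, and $(x,y)$ is uniform on $Q_n\times Q_n$. Every edge has exactly one left end and one right end, so that $\chi(x)\chi(y)=\chi(z)$. Setting
$$
\widetilde g(z):=g(x)g(y),
$$
we therefore have $\chi\widetilde g=u(x)u(y)$ and
\begin{equation}\label{eq:tensor}
\|\chi\widetilde g-P(x)P(y)\|_p\leq\delta+(1+\delta)\delta\leq3\delta.
\end{equation}

Let us compute the influence of $\widetilde g$. Consider an edge $e$ with ends $i$ and $j$, and flip the $r$-th coordinate of $z_e$. Since $\alpha\beta=\chi$, exactly one of the signs $\alpha(z_e)$ and $\beta(z_e)$ changes. In the first case only $x_i$ changes, and $\widetilde g$ changes if and only if $g(x^i)\neq g(x)$. This event is determined by the coordinates of $x$ other than $x_i$, so it is independent of $z_e$. The second case is symmetric. The influence of this coordinate on $\widetilde g$ is thus
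$$
\Inf_r(\alpha)\Inf_i(g)+\Inf_r(\beta)\Inf_j(g).
$$
Summing over $r$ and $e$, and using $I(\alpha)+I(\beta)=L$, we find $I(\widetilde g)=DL\,I(g)$. In other words, $\iota(\widetilde g)=\iota(g)\leq a$.

\subsubsection*{Step 2. Approximation of one monomial}

Let $S$ be a set of left vertices and $T$ a set of right vertices, both of size at most $d$. Let $E_S$ and $E_T$ be the sets of edges that meet them. Then
\begin{equation}\label{eq:monomial}
W_S(x)W_T(y)=\prod_{e\in E_S\setminus E_T}\alpha(z_e)\prod_{e\in E_T\setminus E_S}\beta(z_e)\prod_{e\in E_S\cap E_T}\chi(z_e).
\end{equation}
The first two products have $\ell\leq2Dd$ factors altogether. By Proposition \ref{p:graph}, the number of factors in the third one satisfies
$$
|E_S\cap E_T|\leq Dd\Bigl(b+\frac2{\sqrt D}\Bigr)\leq\frac5{16}\,Dd.
$$
Apply Lemma \ref{l:trunc} to the first $\ell$ factors, with the approximants $\alpha'$ and $\beta'$ and with $m=Dd/16$. Multiply the result by the third product in \eqref{eq:monomial}, and call the function obtained $V_{S,T}$.

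Each term of $V_{S,T}$ is made of at most $2Dd$ approximants, of degree at most $L/16$, and of at most $Dd/16+5Dd/16$ other factors, of degree at most $L$. Consequently
\begin{equation}\label{eq:degree}
\deg V_{S,T}\leq\Bigl(\frac2{16}+\frac1{16}+\frac5{16}\Bigr)DLd=\frac b2\,DLn.
\end{equation}
Since $L\geq2$, Lemma \ref{l:trunc} also gives
\begin{equation}\label{eq:error}
\|W_S(x)W_T(y)-V_{S,T}\|_p\leq\Bigl(\frac9{32}\Bigr)^{Dd}\quad\hbox{and}\quad\|V_{S,T}\|_\A\leq2^{4DLd}.
\end{equation}

\subsubsection*{Step 3. Summation}

Define
$$
\widetilde P:=\sum_{|S|,|T|\leq d}\widehat P(S)\widehat P(T)\,V_{S,T}\quad\hbox{and}\quad\widetilde f:=\chi\widetilde P.
$$
By \eqref{eq:degree}, $\widetilde f$ belongs to $\cT_{(1-b/2)DLn}$. Recall that $\|P\|_\A=\|f\|_\A\leq2^{16d}$. So \eqref{eq:error} implies
$$
\|\widetilde P-P(x)P(y)\|_p\leq2^{32d}\,2^{-Dd}\leq2^{-d}.
$$
Together with \eqref{eq:tensor}, this yields $\|\widetilde f-\widetilde g\|_p\leq3\delta+2^{-d}$. Using \eqref{eq:error} again,
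$$
\|\widetilde f\|_\A\leq2^{32d+4DLd}\leq2^{8DLd}=2^{16(b/2)DLn}.
$$
Hence $(\widetilde g,\widetilde f)$ is the required pair, and Proposition \ref{p:raise} is proved. \qed

\subsection{The proof of Theorem \ref{th:main}}

Put $\Gamma:=D^2L^3$. Given a large integer $n$, define $J$ and $n_0$ by
$$
\Gamma^J\leq n^{1/3}<\Gamma^{J+1}\quad\hbox{and}\quad n_0:=\lfloor n/\Gamma^J\rfloor\geq\lfloor n^{2/3}\rfloor.
$$
We start from $(\chi,\chi)$, which is a $(1,\frac18,0)$-pair in dimension $n_0$. We first perform $J$ rounds, each made of Proposition \ref{p:lower} followed by Proposition \ref{p:raise}. A round divides $a$ by $16$ and brings $b$ back to $1/8$. We then apply Proposition \ref{p:raise} another $J$ times.

The product of $b$ and the dimension never decreases during these $3J$ operations, so it stays at least $n_0/8$. Each operation thus turns an error $\delta$ into an error at most $3\delta+2^{-n_0/8}$. By induction, all the errors are bounded by
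$$
3^{3J}\,2^{-n_0/8}\leq n^{1/3}\,2^{-n_0/8}\leq e^{-\sqrt n}
$$
if $n$ is large enough. In particular, the condition $\delta\leq1/2$ holds at every stage.

We end up with a $(16^{-J},2^{-J-3},e^{-\sqrt n})$-pair $(g,f)$ in dimension $n_1:=\Gamma^Jn_0$, and $n-n^{1/3}\leq n_1\leq n$. Let us view $g$ and $f$ as functions on $Q_n$ that do not depend on the last $n-n_1$ variables. With $c_0:=\log2/(3\log\Gamma)$, we have $2^{-J}\leq2n^{-c_0}$. Therefore
$$
I(g)\leq2n^{1-c_0}\quad\hbox{and}\quad f\in\cT_{n-n^{1/3}-n^{1-c_0}}.
$$
As $c_0<2/3$, the theorem holds with any $c\in(0,c_0)$. \qed

\subsection{The proof of Corollary \ref{c:main}}

Let $c$, $g$ and $f$ be given by Theorem \ref{th:main}. We prove the corollary with $c/3$ in place of $c$.

From $|\Delta g|\leq n$ and \eqref{eq:influence}, we get $\|\Delta g\|_p^p\leq n^{p-1}I(g)\leq n^{p-c}$. Hence
$$
\|\Delta f\|_p\leq n^{1-c/2}+ne^{-\sqrt n}\quad\hbox{while}\quad\|f\|_p\geq1-e^{-\sqrt n},
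$$
and (i) follows for large $n$.

For (ii), let $F(x)\in L^p(Q_n)$ be the translate $y\mapsto f(xy)$, the product being taken coordinatewise. The space $L^p(Q_n)$ embeds isometrically in $\ell^p$. We have $\widehat F(S)=\widehat f(S)W_S$, so that $F$ has the same spectrum as $f$. Moreover, $\|F(x)\|=\|f\|_p$ and $\|\Delta F(x)\|=\|\Delta f\|_p$ at every point $x$.

For (iii), take $P:=\chi f$. By \eqref{eq:parity}, $\|nP-\Delta P\|_p=\|\Delta f\|_p$, and we conclude by (i).

Finally, if $G$ is as in (iv) then $\E(fG)=0$. So $\E(gG)=\E((g-f)G)$, and H\"older's inequality applies. \qed

\section{The proof of Theorem \ref{th:reduction}}\label{s:reduction}

Only the second inequality requires a proof. We hash the frequencies by sparse random parities, a device that E. Kushilevitz, R. Ostrovsky and Y. Rabani \cite{KOR} used to reduce the dimension of Hamming space. A first hashing brings the dimension down to $O(k)$. A second one raises the tail order to $\theta n$, and plays the role of distance amplification for codes as in \cite{ABNNR}. In this section, $1<p<\infty$ and $C$ denotes constants that depend only on $p$.

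\subsection{An equivalent form of the rate}

Write $a^{[\gamma]}:=\operatorname{sign}(a)|a|^\gamma$. The space $\cT_k$ is invariant under the heat flow, and the derivative of $\|e^{-t\Delta}f\|_p^p$ at $t=0$ is $-p\,\E(f^{[p-1]}\Delta f)$. Hence $\lambda_p(n,k)$ is the infimum of
$$
\E\bigl(f^{[p-1]}\Delta f\bigr)=\frac14\sum_i\E\Bigl(\bigl(f(x)-f(x^i)\bigr)\bigl(f(x)^{[p-1]}-f(x^i)^{[p-1]}\bigr)\Bigr)
$$
over all $f\in\cT_k$ on $Q_n$ with $\|f\|_p=1$. By Lemma \ref{l:SV} in the appendix, this quantity is comparable, up to constants depending only on $p$, to
$$
\cD(f):=\E(h\Delta h)=\sum_S|S|\,\widehat h(S)^2\quad\hbox{with }\ h:=f^{[p/2]}.
$$
It thus suffices to prove the theorem for
$$
\nu(n,k):=\inf\bigl\{\cD(f)\,:\,f\in\cT_k\hbox{ on }Q_n,\ \|f\|_p=1\bigr\}
\quad\hbox{and}\quad\nu(k):=\inf_{n\geq k}\nu(n,k).
$$
Note that $\nu(k)$ is nondecreasing in $k$. By \cite[Theorem 1.2]{HMO}, Inequality \eqref{eq:HS} holds for $k=1$, so that
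\begin{equation}\label{eq:gap}
\nu(k)\geq C^{-1}\quad\hbox{for all }\ k>0.
\end{equation}

\subsection{Random hashing}

Let $t>0$, and let $B$ be a random $m\times N$ matrix whose entries are independent, equal to $1$ with probability $(1-e^{-t})/2$ and to $0$ otherwise. For $S\subset[N]$, let $BS\subset[m]$ be the set of rows that have an odd number of ones in the columns of $S$. The rows belong to $BS$ independently, each with probability
\begin{equation}\label{eq:row}
\tfrac12\bigl(1-e^{-t|S|}\bigr).
\end{equation}
For $f$ on $Q_N$, $x\in Q_N$ and $z\in Q_m$, define
$$
(Hf)(B,x,z):=f\Bigl(\Bigl(x_i\prod_{j=1}^mz_j^{B_{ji}}\Bigr)_{i\leq N}\Bigr)=\sum_S\widehat f(S)W_S(x)W_{BS}(z).
$$
From now on, $\cD$ and $\Pi_k$ act on such functions in the variable $z$. For fixed $B$ and $z$, the argument of $f$ is uniform on $Q_N$. Hence
\begin{equation}\label{eq:isometry}
\E_{x,z}|Hf|^r=\|f\|_r^r\quad\hbox{for all }\ B\ \hbox{ and all }\ r\in[1,\infty).
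\end{equation}
Next, with $h=f^{[p/2]}$ we have $(Hf)^{[p/2]}=Hh$. So orthogonality in $x$ and \eqref{eq:row} give
\begin{equation}\label{eq:energy}
\E_{B,x}\cD(Hf)=\sum_S\widehat h(S)^2\,\E|BS|\leq\frac{mt}2\,\cD(f).
\end{equation}

\subsubsection*{Step 1. Reducing the dimension}

We claim that there is an integer $K=K(p)\geq10$ such that
\begin{equation}\label{eq:step1}
\nu(Kk,k)\leq C\nu(k)\quad\hbox{for all integers }\ k\geq1.
\end{equation}
Take $m=Kk$ and $t=1/k$, and consider the linear operator $R:=\Pi_kH(\mathrm{Id}-\Pi_k)$. Its values are functions of $(B,x,z)$, and their norms are taken with respect to all three variables.

If $|S|\geq k$, the probability \eqref{eq:row} exceeds $3/10$. As $k\leq m/10$, Hoeffding's inequality yields $\PP(|BS|<k)\leq e^{-2m/25}$. Therefore
$$
\|Rf\|_2^2=\sum_{|S|\geq k}|\widehat f(S)|^2\,\PP(|BS|<k)\leq e^{-2Kk/25}\|f\|_2^2.
$$
Fix $r\in(1,\infty)$ and $\vartheta\in(0,1)$ such that $1/p=\vartheta/2+(1-\vartheta)/r$. By \eqref{eq:bonami} and \eqref{eq:isometry}, the norm of $R$ in $L^r$ is at most $2(r^*-1)^k$. The Riesz--Thorin theorem then gives
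$$
\|Rf\|_p\leq e^{-\vartheta Kk/25}\bigl(2(r^*-1)^k\bigr)^{1-\vartheta}\|f\|_p\leq2^{-k}\|f\|_p,
$$
provided $K$ is large enough in terms of $p$.

Now let $f\in\cT_k$ on some $Q_N$, with $\|f\|_p=1$. Set $F:=Hf$ and $G:=F-\Pi_kF=F-Rf$. For every $(B,x)$, the function $G(B,x,\cdot)$ belongs to $\cT_k$ on $Q_m$. We also have $\|F-G\|_p\leq2^{-k}$, whence $\|G\|_p\geq1/2$. Since $0\leq\Delta\leq m$ on $L^2(Q_m)$, Inequality \eqref{eq:energy} and Lemma \ref{l:mazur} imply
\begin{align*}
2^{-p}\,\nu(m,k)\leq\E_{B,x}\cD(G)&\leq2\,\E_{B,x}\cD(F)+2m\bigl\|F^{[p/2]}-G^{[p/2]}\bigr\|_2^2\\
&\leq K\cD(f)+CKk\,2^{-k}.
\end{align*}
Taking the infimum over $f$ and $N$, and absorbing the last term thanks to \eqref{eq:gap}, we obtain \eqref{eq:step1}.

\subsubsection*{Step 2. Raising the tail order}

Set $\kappa:=\frac12(\frac12-\theta)$ and $c_1:=\min(\theta,\kappa^2/K)$. If $c_1n<1$, the desired inequality follows from \eqref{eq:gap} and from $\nu(n,\theta n)\leq\cD(\chi)=n$. So assume that $k:=\lfloor c_1n\rfloor\geq1$.

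We now hash from dimension $N=Kk\leq\kappa^2n$ to dimension $m=n$, with
$$
t:=\frac1k\log\frac1{2\kappa}\cdotp
$$
For $|S|\geq k$, the probability \eqref{eq:row} is at least $\frac12-\kappa=\theta+\kappa$. Let $\Omega$ be the event that $|BS|\geq\theta n$ for all $S\subset[N]$ with $|S|\geq k$. By Hoeffding's inequality and a union bound,
$$
1-\PP(\Omega)\leq2^Ne^{-2\kappa^2n}\leq(2e^{-2})^N\leq\frac12\cdotp
$$
Let $f\in\cT_k$ on $Q_N$, with $\|f\|_p=1$. For $B\in\Omega$ and any $x$, the function $(Hf)(B,x,\cdot)$ belongs to $\cT_{\theta n}$ on $Q_n$. Hence \eqref{eq:isometry} and \eqref{eq:energy} give
$$
\frac12\,\nu(n,\theta n)\leq\E_{B,x}\bigl(\mathbf 1_\Omega\,\cD(Hf)\bigr)\leq\frac{nt}2\,\cD(f).
$$
Taking the infimum over $f$, then using \eqref{eq:step1} and $k\leq\theta n$, we conclude that
$$
\nu(n,\theta n)\leq nt\,\nu(Kk,k)\leq C\,nt\,\nu(\theta n).
$$
Since $k\geq c_1n/2$, the factor $nt$ is bounded in terms of $p$ and $\theta$. Theorem \ref{th:reduction} is proved. \qed

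\appendix
\section{Two inequalities for powers}

Both lemmas are classical. The left inequality in the first one is usually attributed to D. Stroock and N. Varopoulos, and the second one expresses the continuity of the Mazur map.

\begin{lem}\label{l:SV}
For $1<p<\infty$ and $a,b\in\R$, we have
$$
\frac{4(p-1)}{p^2}\bigl(a^{[p/2]}-b^{[p/2]}\bigr)^2\leq(a-b)\bigl(a^{[p-1]}-b^{[p-1]}\bigr)\leq2\bigl(a^{[p/2]}-b^{[p/2]}\bigr)^2.
$$
\end{lem}
\begin{proof}
The left inequality is the Cauchy--Schwarz inequality applied to $\int_b^a|s|^{p/2-1}\,ds$. For the right one, let $X:=|a||b|^{p-1}+|a|^{p-1}|b|$, so that
$$
2|ab|^{p/2}\leq X\leq|a|^p+|b|^p.
$$
If $ab\geq0$, the middle term is $|a|^p+|b|^p-X\leq(|a|^{p/2}-|b|^{p/2})^2$. If $ab<0$, it is $|a|^p+|b|^p+X\leq2(|a|^{p/2}+|b|^{p/2})^2$.
\end{proof}

\begin{lem}\label{l:mazur}
Let $1<p<\infty$. If $F$ and $G$ are real functions on a probability space, with $\|F\|_p=1$ and $\|F-G\|_p\leq1$, then
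$$
\bigl\|F^{[p/2]}-G^{[p/2]}\bigr\|_2^2\leq C_p\|F-G\|_p.
$$
\end{lem}
\begin{proof}
If $p\leq2$, then $|a^{[p/2]}-b^{[p/2]}|\leq2|a-b|^{p/2}$, and the left-hand side is at most $4\|F-G\|_p^p$. If $p>2$, then $|a^{[p/2]}-b^{[p/2]}|\leq\frac p2|a-b|(|a|+|b|)^{p/2-1}$. By H\"older's inequality, the left-hand side is then at most $\frac{p^2}4\,3^{p-2}\|F-G\|_p^2$.
\end{proof}

\end{document}
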